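\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm,includefoot]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sha}{\mathscr A}
\newcommand{\shb}{\mathscr B}
\newcommand{\shd}{\mathscr D}
\newcommand{\shf}{\mathscr F}
\newcommand{\shm}{\mathscr M}
\newcommand{\sho}{\mathscr O}
\newcommand{\rsect}{\mathrm R\Gamma}
\newcommand{\rhom}{\mathrm R\mathscr H\!om}
\newcommand{\tP}{{}^{\mathrm t}\!P}
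\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}
\newcommand{\spa}{\vspace{0.5ex}\noindent}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chv}{char}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Converse propagation theorems for hyperbolic systems on causal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove converses to the global propagation theorem of Jubin and Schapira for the solutions of a given hyperbolic system, with characteristics of arbitrary multiplicity. For a scalar operator $P$ with real principal symbol, the Cauchy problem for $P-z$ on a level set of a time function is globally well-posed for every $z\in\C$ if this level set is a Cauchy hypersurface, and for at most countably many $z$ otherwise.
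\end{abstract}

\tableofcontents

\section*{Introduction}

Let $(M,\gamma,q)$ be a G-causal manifold in the sense of Jubin and Schapira~\cite{JS16}: $\gamma\subset TM$ is an open convex cone, and $q$ is a time function which is proper on the future and on the past of compact sets. Their main theorem~\cite[Thm.~2.13]{JS16} shows that a sheaf $F$ whose microsupport avoids the nonzero covectors of $\pm\gamma^\circ$ satisfies
\begin{gather}
\rsect_A(M;F)\simeq0,\label{eq:intro1}\\
\rsect(M;F)\xrightarrow{\ \sim\ }\rsect(N;F|_N).\label{eq:intro2}
\end{gather}
Here $A$ is a closed future set on which $q$ is bounded below, and $N=q^{-1}(0)$. Applied to the hyperfunction or analytic solutions of a weakly hyperbolic system, this solves the global Cauchy problem, in the line of Leray~\cite{Le53} and Bony--Schapira~\cite{BoS73}. The recent survey~\cite{Sc26} presents this sufficient condition, together with an operator, credited to Sannai, for which~\eqref{eq:intro2} fails.

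We ask whether the causal hypotheses are \emph{necessary} for a given equation. The difficulty is that solutions need not follow all causal curves. Fundamental solutions may have lacunas, and when the characteristics are multiple, solutions may stop far short of the points reached by causal curves (Example~\ref{exa:product}).

In {\bf Section~1}, we consider a square system $P$ with analytic coefficients, hyperbolic in the codirection $dq$, with no properness assumption on $q$. Its principal symbol defines causal curves, hence futures $J^+$ and Cauchy hypersurfaces. We restate the results of~\cite{JS16} in these terms, using the time functions of Bernard and Suhr~\cite{BeS20}.

In {\bf Section~2}, we determine the supports of retarded fundamental solutions when $N$ is a Cauchy hypersurface. For a scalar operator with real principal symbol and any $y\in M$, we prove (Theorem~\ref{th:support})
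\begin{equation}\label{eq:intro3}
\supp\,(P-z)^{-1}\delta_y=J^+(y)\quad\text{for all but countably many }z\in\C.
\end{equation}
The inclusion $\subset$ is the precise finite speed of propagation of Leray and of Joly--M\'etivier--Rauch~\cite{JMR05}. The reverse inclusion is a variable coefficient counterpart of the theorem of Atiyah--Bott--G\aa rding~\cite{ABG73} that, for high powers of a homogeneous hyperbolic polynomial, the fundamental solution fills the propagation cone. We let $z\to+\infty$ and use the fact that the level set $\{\sigma(P)=1\}$ in the hyperbolicity cone is smooth and convex, however singular the characteristic variety is. The comparison of a weighted estimate with a WKB solution along an optimal curve is borrowed from the theory of tunnelling~\cite{HS84}.

In {\bf Section~3}, we prove the converse theorems (Theorems~\ref{th:propag} and~\ref{th:main}).

(1) Let $N$ be a Cauchy hypersurface and let $F$ be the complex of hyperfunction solutions of any such system $P$. A closed set $A\subset\{q\geq0\}$ satisfies~\eqref{eq:intro1} \emph{if and only if} $A=J^+(A)$.

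(2) Let $P$ be scalar with real principal symbol. If~\eqref{eq:intro2} holds for the hyperfunction (or analytic) solutions of $P-z$ for uncountably many $z$, then $N$ is a Cauchy hypersurface, and $M$ carries a G-causal structure to which~\cite{JS16} applies. It follows that, for square systems, the hypothesis of~\cite{JS16} is the weakest condition on the characteristic variety which ensures~\eqref{eq:intro2}.

If $P$ is strictly hyperbolic, for instance of wave type, a single value of $z$ suffices in (2). We show by examples that one value does not suffice in general, and that the time function cannot be dispensed with. We do not know whether finitely many values always suffice, and we do not treat converses for overdetermined systems.

\section{Hyperbolic systems and causal curves}

\subsection{Notation and background}

We follow~\cite{KS90} for sheaves. The letters $C$ and $c$ denote positive constants which may vary from line to line.

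Let $M$ be a connected real analytic manifold. By Grauert's theorem we regard it as a closed analytic submanifold of $\R^d$, with a complexification $X\subset\C^d$. We write $\sha$ and $\shb$ for the sheaves of analytic functions and of hyperfunctions on $M$. The induced density identifies compactly supported hyperfunctions with analytic functionals, and defines the transpose $\tP$ of an operator $P$.

\subsubsection*{Hyperbolic symbols}

Let $P$ be an $r\times r$ matrix of differential operators of order $m\geq1$ with analytic coefficients. Let $\sigma(P)$ be its principal symbol, obtained by replacing $\partial$ with $\xi$, and set $n=rm$. Throughout, $q\colon M\to\R$ is a smooth function, $N=q^{-1}(0)$ is nonempty, and
\begin{equation}\label{eq:hyp}
\det\sigma(P)(x;dq(x)+i\eta)\neq0\quad\text{for all }(x;\eta)\in T^*M.
\end{equation}
Dividing $\det\sigma(P)$ by its value on an analytic $1$-form close to $dq$, we get a real symbol $p$ of degree $n$ with $p(dq)>0$.

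We call $P$ \emph{real scalar} if $r=1$ and $\sigma(P)$ is real. We then take $p=\sigma(P)$, after changing the sign of $P$ if necessary. Any scalar $P$ becomes real scalar when multiplied by a suitable nowhere vanishing analytic function. A real scalar $P$ is \emph{strictly hyperbolic} if $\partial_\xi p\neq0$ at the nonzero real zeros of $p$.

Let $\Omega_x$ be the component of $\{p\neq0\}$ in $T^*_xM$ which contains $dq(x)$. These sets form an open cone $\Omega\subset T^*M$, with closed polar cone $\Omega^\circ\subset TM$. We shall use three classical facts.
\begin{enumerate}[(H1)]
\item (G\aa rding~\cite{Ga59}.) The cone $\Omega_x$ is convex, $p^{1/n}$ is concave on it, and $|p(x;\theta+i\eta)|\geq p(x;\theta)$ for $\theta\in\Omega_x$ and real $\eta$.
\item (Bronshtein; see~\cite[Thm.~2.2]{PR15}.) The ordered roots of $\tau\mapsto p(x;\xi+\tau dq)$ are locally Lipschitz in $(x;\xi)$. Hence the compact convex set $\{v\in\Omega_x^\circ;\ dq(v)=1\}$ is locally Lipschitz in $x$ for the Hausdorff distance.
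\item (Kashiwara; see~\cite{BoS73} and~\cite[\S3.2]{JS16}.) The cones $\pm\Omega$ do not meet the normal cone $C_{T^*_MX}(\{p=0\})$. In a chart, this says that for any compact $K\subset\Omega$ one has $p(x+iy;\theta+i\eta)\neq0$ when $(x;\theta)\in K$ and $|y|(1+|\eta|)$ is small enough.
\end{enumerate}
In these statements $q$ may be replaced by any smooth function with differential in $\Omega$. We need a sharp form of (H3).

\begin{lemma}\label{le:symbol}
Let $K$ be a compact subset of $\Omega$ over an analytic chart and let $\eps>0$. If $(x;\theta)\in K$ and $|y|(1+|\eta|)$ is small enough, then
$|p(x+iy;\theta+i\eta)|\geq(1-\eps)\,p(x;\theta)$.
\end{lemma}

\begin{proof}
Let $R=c_0/(1+|\eta|)$ with $c_0$ small, and let $|\zeta-x|<R$. By (H3), the polynomial $s\mapsto p(\zeta;\theta+i\eta+s\theta)$ has no root with $|s|\leq1/2$. Its leading coefficient is $p(\zeta;\theta)$, so $|p(\zeta;\theta+i\eta)|\geq c_1>0$ uniformly. Thus $\log(|p(\zeta;\theta+i\eta)|/c_1)$ is harmonic and nonnegative on the ball. For small $|y|/R$, Harnack's inequality and (H1) bound its value at $x+iy$ from below by $(1-C|y|/R)\log(p(x;\theta)/c_1)$.
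\end{proof}

\subsubsection*{Solution complexes}

For $\shf=\sho_X$, $\sha$ or $\shb$, let $\Sol(P,\shf)$ be the complex $P\colon\shf^r\to\shf^r$ in degrees $0$ and $1$. One has $\SSi(\Sol(P,\sho_X))\subset\{p=0\}$ by~\cite[Thm.~11.3.3]{KS90}. If $\shm$ is a coherent $\shd_X$-module with $\chv(\shm)\subset\{p=0\}$, then (H3) and~\cite[Thm.~3.4]{JS16} give
\begin{equation}\label{eq:SS}
\SSi(\rhom_{\shd_X}(\shm,\shf))\cap\pm\Omega=\varnothing\quad\text{for }\shf=\sha,\shb.
\end{equation}
This applies to $\Sol(P,\shf)$, and contains Holmgren's theorem in the codirections $\pm\Omega$.

\begin{definition}
Let $\shf=\sha$ or $\shb$. We say that $P$ is \emph{well-posed in $\shf$} if~\eqref{eq:intro2} holds for $F=\Sol(P,\shf)$.
\end{definition}

When $N$ is analytic, this means that $Pu=f$ has exactly one global solution for each $f$ and each choice of Cauchy data (for $\shf=\shb$: that $P$ is surjective and the homogeneous Cauchy problem is uniquely solvable); see~\cite[Thm.~3.6, Prop.~3.10]{JS16}.

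We shall use the following remark twice. Suppose that $Y'\subset Y$ and that restriction gives $\rsect(Y;F)\simeq\rsect(Y';F)$ for $F=\Sol(P,\shf)$. If $f$ is defined on $Y$, then
\begin{equation}\label{eq:extend}
\text{any solution of $Pu=f$ on $Y'$ extends uniquely to a solution on $Y$.}
\end{equation}
Indeed, the class of $f$ in $H^1(Y;F)$ vanishes, so there is some solution on $Y$, and one corrects it by an element of $H^0(Y;F)$.

\subsection{Causal curves}

A \emph{causal curve} is a locally Lipschitz curve whose derivative is a nonzero vector of $\Omega^\circ$ almost everywhere. The sets $J^+(A)$ and $J^-(A)$ consist of $A$ and of the points reached from $A$ by following causal curves forwards, respectively backwards. We call $N$ a \emph{Cauchy hypersurface} if it meets every inextendible causal curve.

When parametrized by $q$, causal curves solve a differential inclusion with compact convex values, which is locally Lipschitz by (H2). We use the standard consequences (\cite[Ch.~2]{AC84}, \cite[\S2.3]{BeS18}). Inextendible causal curves leave every compact set at both ends. A sequence of such curves through points $x_j\to x$ has an inextendible causal limit curve through $x$. If $y\in J^-(x)$ and $x_j\to x$, there are $y_j\in J^-(x_j)$ with $y_j\to y$ (Filippov's theorem).

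Let $D$ be the set of $x\in M$ such that every inextendible causal curve through $x$ meets $N$.

\begin{lemma}\label{le:D}
\begin{enumerate}[{\rm(i)}]
\item The set $D$ is open and $N$ is a Cauchy hypersurface of $D$. For $x\in D$, one has $J^-(x)\cap\{q\geq0\}\subset D$.
\item Suppose $D\neq M$. After possibly replacing $q$ with $-q$, there exist $x\in\{q>0\}$ and $x_j,y_j\in D$ such that
\begin{equation}\label{eq:escape}
x_j\to x,\qquad y_j\in J^-(x_j),\qquad q(y_j)>0,\qquad |y_j|\to\infty.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A limit of inextendible curves contained in $\{q>0\}$ lies in $\{q\geq0\}$, hence in $\{q>0\}$ since $q$ is strictly increasing along it. The same holds for $\{q<0\}$, so $M\setminus D$ is closed. If $y\in J^-(x)\setminus D$ and $q(y)>0$, concatenation gives an inextendible curve through $x$ which misses $N$. This proves the inclusion. Together with its time reverse, it shows that a causal curve through a point of $D$ stays in $D$ until it reaches $N$.

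\spa
(ii) Take $x\in\partial D$, say with $q(x)>0$. Some inextendible causal curve through $x$ stays in $\{q>0\}$, and its past half is unbounded. Apply Filippov's theorem to its points and to a sequence in $D$ tending to $x$.
\end{proof}

\subsection{Uniform time functions}

A \emph{uniform time function} is a smooth function $t$ such that $dt(v)\geq\|v\|$ on $\Omega^\circ$, for some complete Riemannian metric. Then $dt\in\Omega$, the sets $J^\pm(x)$ are closed, and $t$ is proper on them. If $N$ is a Cauchy hypersurface, there is a uniform time function which vanishes on $N$~\cite[Thm.~1]{BeS20}, and which therefore has the same sign as $q$. The next statement is a reformulation of~\cite[Thm.~2.13]{JS16}.

\begin{proposition}\label{pro:direct}
Let $t$ be a uniform time function.
\begin{enumerate}[{\rm(i)}]
\item There is a cone $\gamma$ such that $(M,\gamma,t)$ is G-causal and $\gamma^\circ\subset\Omega\cup T^*_MM$. Hence $\rsect(M;F)\simeq\rsect(t^{-1}(0);F)$ whenever $\SSi(F)\cap\pm\Omega=\varnothing$.
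\item If $A=J^+(A)$ is closed and $t$ is bounded below on $A$, then $P$ is bijective on $\Gamma_A(M;\shb)^r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $k\geq1$ set $\gamma_k=\{v;\ k\|dt\|\dist(v,\Omega^\circ)<dt(v)\}$, the distance being taken in the fibre. This is an open convex cone containing the nonzero vectors of $\Omega^\circ$, so $\gamma_k^\circ\subset\Omega\cup T^*_MM$. Since $\|dt\|\geq1$, one has $\|v\|\leq3dt(v)$ on $\overline{\gamma_k}$. By Ascoli's theorem and convexity, the Lipschitz curves tangent to $\overline{\gamma_k}$ define a closed preorder, for which $t$ is proper on the future and the past of compact sets. This preorder is causal~\cite[Lem.~1.35, Thm.~1.43]{JS16}, so it contains the finest closed causal preorder. Thus $(M,\gamma_k,t)$ is G-causal.

\spa
(ii) Let $A_k$ be the future of $A$ for this preorder. By Ascoli's theorem again, the $A_k$ are closed and decrease to $J^+(A)=A$. By~\eqref{eq:intro1}, \eqref{eq:SS} and the flabbiness of $\shb$, the operator $P$ is bijective on each $\Gamma_{A_k}(M;\shb)^r$, hence on the intersection of these spaces.
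\end{proof}

\section{Fundamental solutions}

In this section we assume that there is a uniform time function $t$. By Whitney approximation we take it analytic. We do not use that $M$ is closed in $\R^d$, so the results apply to the components of $D$.

By Proposition~\ref{pro:direct}, $P$ has a unique fundamental solution $E_y$ with pole $y$ supported in $J^+(y)$. Likewise $\tP$ has a unique fundamental solution $G_x$ with pole $x$ supported in $J^-(x)$. For $P-z$ we write $E^z_y$ and $G^z_x$. Replacing $(P,t)$ with $(\tP,-t)$ exchanges $E$ and $G$, so it is enough to study $G$.

\subsection{A weighted estimate}

Set $\varrho=(2n+1)/(2n+2)$. The words \emph{Gevrey} and \emph{ultradistribution} refer to a fixed Gevrey order in $(1,1/\varrho)$. Ultradistributions form a subsheaf of $\shb$. Hyperfunctions supported in a fixed compact subset of $\R^d$, whose Fourier transforms are uniformly $O(\exp C|\xi|^\varrho)$ on $\R^d$, form a bounded set of ultradistributions~\cite{Ko77}. That $G_x$ is an ultradistribution is in accordance with the Gevrey theory of Bronshtein~\cite{Br80}. What we need is a sharp control of its dependence on $z$.

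Let $\beta\geq0$ be a smooth proper function with $\|d\beta\|\leq1/2$, let $b_0\in\R$, and set
\[
\ell=t+\beta-b_0,\qquad L=\{t\geq0,\ \ell\leq0\},\qquad L_1=\{t>0,\ \ell<-1\}.
\]
Then $d\ell\in\Omega$ and $L$ is compact. Any given $x\in\{t>0\}$ belongs to $L_1$ if $b_0$ is large, and $L$ is then a neighborhood of $J^-(x)\cap\{t\geq0\}$ in $\{t\geq0\}$.

\begin{proposition}\label{pro:estimate}
\begin{enumerate}[{\rm(a)}]
\item There is a bounded family of ultradistributions $\tG_x$, $x\in L_1$, supported in $L$, such that $\tG_x=G_x$ on $\{t>0\}$ and $u(x)=\langle\tG_x,Pu\rangle$ for all $u\in\sha(M)^r$ vanishing to order $m$ on $\{t=0\}$.
\item Let $P$ be real scalar. Then $\tG^z_x$ is an entire function of $z$. Let $\psi$ be a real polynomial with $d\psi\in\Omega$ and $p(d\psi)>1$ on $L$. For every $\eps>0$, the ultradistributions
\[
e^{(\psi-\psi(x)-\eps)/h}\,\tG^z_x,\qquad 0<h\leq1,\quad|z|\leq h^{-m},
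\]
form a bounded family.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases together, taking $z=0$, $h=1$ and $\psi=t$ in case (a).

\spa
(i) \emph{A complex tube.} Shrink $X$ to a small relatively compact neighborhood of $\{t\geq0,\ell\leq1\}$. Extend $t$ and $\psi$ holomorphically, and $\ell$ as a real smooth function. For small $\kappa,\delta>0$ set
\[
g=\ell+\kappa\log\bigl(1+|\im\zeta|^2/\delta^2\bigr),\quad
Y=\{\re t\geq0,\ g\leq0\},\quad Y'=Y\cap\{\re t\leq\delta\}.
\]
For $\kappa$ fixed and $\delta\to0$, the set $Y^+=\{\re t\geq0,\ g\leq1\}$ is compact, $|\im\zeta|=O(\delta)$ on it, and $Y$ and $Y'$ shrink to $L$ and $L\cap\{t=0\}$.

We work in finitely many holomorphic charts $\zeta'+i\zeta''$ in which $M=\{\zeta''=0\}$. The function $|\im\zeta|^2$ is comparable to $|\zeta''|^2$, its $\zeta'$-derivatives are $O(|\zeta''|^2)$ and its $\zeta''$-derivatives are $O(|\zeta''|)$. Therefore
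\[
2\partial g=d\ell(\zeta')+e+i\eta,\qquad |e|+|\zeta''||\eta|\leq C(\kappa+|\zeta''|),
\]
with $e,\eta$ real and $C$ independent of $\kappa$ and $\delta$. For $a\in[0,1]$ and $\zeta'$ near $L$, the covectors $\theta=a\,d\psi+(1-a)d\ell$ stay in a compact subset of $\Omega$. In case (b), (H1) gives $p(\theta)^{1/m}\geq a+2c$ for some $c>0$. By Lemma~\ref{le:symbol} we can thus fix $\kappa$ so that, on $Y$ and for all small $\delta$,
\begin{equation}\label{eq:lower}
\bigl|p\bigl(\zeta;a\,d\psi+(1-a)2\partial g\bigr)\bigr|\geq
\begin{cases}c&\text{in case (a),}\\(a+c)^m&\text{in case (b),}\end{cases}
\end{equation}
and so that $p(\zeta;a\,dt+(1-a)2\partial g)\neq0$ on $Y^+$. From now on, constants are independent of $\delta$, $h$ and $z$.

\spa
(ii) \emph{Existence in the tube.} Let $f$ be holomorphic on the neighborhood $\widehat Y$ of $Y$ of radius $C_0\delta$, where $C_0$ is a large constant. The Cauchy--Kowalevski theorem with bounds~\cite[Thm.~9.4.5]{Ho83} gives a solution $u$ of $(P-z)u=f$ near $Y'$, with zero Cauchy data on the complex hypersurface $\{t=0\}$, such that
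\begin{equation}\label{eq:CK}
|u(\zeta)|\leq Ce^{C\delta/h}\sup_{|\zeta_1-\zeta|<C_0\delta}|f(\zeta_1)|,\qquad\zeta\in Y'.
\end{equation}
To get the uniformity in $z$, apply that theorem on polydiscs of radius $O(\delta)$ to the fixed operator $P-\partial_s^m$, in one more variable $s$, and to the right-hand side $\exp(z^{1/m}s)f$.

Let $F=\Sol(P-z,\sho_X)$ and $U=\{\re t>\delta\}$. By~\cite[Prop.~5.4.14]{KS90}, $\SSi(F_U)\subset\{p=0\}+\R_{\leq0}\,d\re t$. By (i), this set does not contain $dg$ over $Y^+$. The microlocal Morse lemma~\cite[Cor.~5.4.19]{KS90} gives $\rsect(Y;F_U)\simeq0$, that is, $\rsect(Y;F)\simeq\rsect(Y';F)$. By~\eqref{eq:extend}, $u$ extends to a solution near $Y$.

\spa
(iii) \emph{A maximum principle.} Set $B=\delta^{-2n-1}$. We claim that, for any $u$ holomorphic near $Y$,
\begin{equation}\label{eq:apriori}
\sup_Y|g|^B|e^{-\psi/h}u|\leq e^{CB}\Bigl(\sup_Y|e^{-\psi/h}(P-z)u|+\sup_{Y'}|e^{-\psi/h}u|\Bigr).
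\end{equation}
Let the left-hand side be attained at $\zeta_0$. Since $g$ is bounded on $Y$, we may assume $\zeta_0\notin Y'$ and $g_0:=|g(\zeta_0)|>0$, and it is enough to prove $|u(\zeta_0)|\leq C|(P-z)u(\zeta_0)|$. Set
\[
W=\re\psi/h-B\log|g|,\quad\Theta=2\partial W(\zeta_0),\quad
\lambda=1/h+B/g_0,\quad R=\delta\sqrt B/\lambda.
\]
One has $|\nabla g|\leq C/\delta$, $|\nabla^2g|\leq C/\delta^2$ and $R\leq\delta g_0/\sqrt B$. For small $\delta$, the ball of center $\zeta_0$ and radius $R$ is therefore contained in $Y$, and $|g|\geq g_0/2$ on it. Since $\lambda\geq cB$, we get on this ball
\[
R^2|\nabla^2W|\leq CR^2\bigl(1/h+B/(\delta g_0)^2\bigr)\leq C.
\]
As $|u|e^{-W}$ is maximal at $\zeta_0$, the holomorphic function $ue^{-\langle\Theta,\zeta-\zeta_0\rangle}$ is bounded by $C|u(\zeta_0)|$ on the ball. Moreover $|\Theta|+1/R\leq C\lambda/\delta$. Cauchy's inequalities yield
\begin{equation}\label{eq:error}
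\bigl|Pu(\zeta_0)-\sigma(P)(\zeta_0;\Theta)u(\zeta_0)\bigr|
\leq\frac CR\Bigl(\frac\lambda\delta\Bigr)^{m-1}|u(\zeta_0)|
=C\lambda^m\delta^{\,n-m+1/2}|u(\zeta_0)|.
\end{equation}
Now $\Theta=\lambda(a\,d\psi+(1-a)2\partial g)$ with $a=1/(h\lambda)$. In case (b), \eqref{eq:lower} gives $|p(\zeta_0;\Theta)|\geq h^{-m}+(c\lambda)^m$. In case (a), it gives $|\det\sigma(P)(\zeta_0;\Theta)|\geq c\lambda^n$, while the cofactors are $O((\lambda/\delta)^{n-m})$. In both cases
\[
\bigl|(\sigma(P)(\zeta_0;\Theta)-z)^{-1}\bigr|\leq C\lambda^{-m}\delta^{\,m-n}\leq C.
\]
The error~\eqref{eq:error} is thus absorbed for small $\delta$, which proves~\eqref{eq:apriori}.

\spa
(iv) \emph{Conclusion.} For $f$ holomorphic near $L$, take $\delta$ small and set $\langle\tG^z_x,f\rangle=u(x)$, with $u$ as in (ii). This value is obtained by analytic continuation along a causal curve from $\{t=0\}$ to $x$, so it does not depend on $\psi$, $\kappa$ or $\delta$. Since $|g(x)|\geq1$, the estimates~\eqref{eq:CK} and~\eqref{eq:apriori} give
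\[
\bigl|\langle e^{(\psi-\psi(x))/h}\tG^z_x,f\rangle\bigr|\leq\exp\bigl(C\delta^{-2n-1}+C\delta/h\bigr)\sup_{\widehat Y}|f|.
\]
Hence $\tG^z_x$ is a hyperfunction supported in $L$. Take $f=e^{-i\langle\xi,\cdot\rangle}$ with $\xi\in\R^d$ and $\delta=\min(\delta_1,|\xi|^{-1/(2n+2)})$. If $\delta_1$ is small, the right-hand side is at most $C_\eps\exp(\eps/h+C|\xi|^\varrho)$. This proves both boundedness statements.

Let $v$ be holomorphic near $L$, take $f=(P-z)v$, and apply~\eqref{eq:apriori} to $u-v$. With~\eqref{eq:CK}, this bounds $u(x)-v(x)$ in terms of $v$ on an arbitrarily small complex neighborhood of $L\cap\{t=0\}$. So $\tG^z_x$ is a fundamental solution of $\tP-z$ on $\{t>0\}$. It coincides there with $G^z_x$: otherwise, Holmgren's theorem would fail at a point of the support of the difference where $t$ is maximal.

Finally, in case (b) take for $\psi$ a polynomial close to a large multiple of $t$. The solution $u$ is locally bounded on $\{\re t>0,\ g<0\}$, locally uniformly in $z$, and it is holomorphic in $z$ near $\{t=0\}$. By Vitali's theorem, $u(x)$ is entire in $z$. In view of the bound on the Fourier transform, so is $\tG^z_x$.
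\end{proof}

\subsection{Rays on the mass shell}

For the rest of this section $P$ is real scalar. Set $\Sigma=\Omega\cap\{p=1\}$. A \emph{ray} is an integral curve in $\Sigma$ of the Hamiltonian field of $p$, parametrized by $t$. By (H1), its projection to $M$ is a causal curve. The \emph{action} $I(\alpha)$ of a ray $\alpha$ is the integral of the Liouville form along it.

\begin{lemma}\label{le:HJ}
Let $x\in L_1$ and $T=t(x)$. Let $y\in J^-(x)$ with $t(y)=0$, and let $V$ be a neighborhood of $y$. There exist a ray whose projection $\Lambda$ joins $V\cap\{t=0\}$ to $x$, a real analytic function $\varphi$ near $\Lambda$ and a continuous function $\psi$ on $L$ such that:
\begin{enumerate}[{\rm(a)}]
\item $\psi$ is a uniform limit of polynomials $\psi_j$ with $d\psi_j\in\Omega$ and $p(d\psi_j)>1$ on $L$;
\item the graph of $d\varphi$ is contained in $\Sigma$ and contains the ray;
\item $\varphi=\psi$ on $\Lambda$, and $\varphi<\psi$ at the other points of $\{0\leq t\leq T\}$ near $\Lambda$.
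\end{enumerate}
\end{lemma}

\begin{proof}
(i) \emph{The Hamiltonian.} The flow of $\operatorname{grad}t/\|dt\|^2$ identifies $M$ smoothly with $\R\times S$, where $S=\{t=0\}$. Write $(t,w;\tau,\xi)$ for the points of $T^*M$, and $p=p(dt)\prod_k(\tau-\tau_k(t,w;\xi))$. Then
\[
\Sigma=\{\tau=H(t,w;\xi)\},\qquad\Omega\cap\{p>1\}=\{\tau>H\},
\]
where $H$ is the solution of $p=1$ larger than all the $\tau_k$. It is smooth, and convex in $\xi$ by (H1). As a function of the roots $\tau_k$, it is increasing and commutes with their simultaneous translation, so it is $1$-Lipschitz. Its derivative with respect to $\log p(dt)$ is at most $p(dt)^{-1/m}$ in absolute value. Hence (H2) gives, locally in $(t,w)$,
\begin{equation}\label{eq:H}
|\partial_\xi H|\leq C,\qquad|\partial_wH|\leq C(1+|\xi|).
\end{equation}
Rays solve $\dot w=-\partial_\xi H$, $\dot\xi=\partial_wH$. By convexity, their action $\int(H-\langle\xi,\partial_\xi H\rangle)\,dt$ is at most $\int H(t,w;0)\,dt$.

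Multiply $H$ by a nonnegative compactly supported function of $w$, equal to $1$ near the projection of $L$. We may then replace $S$ with a closed manifold and work on a compact time interval $[0,T']$, with $T'>\max_Lt$. We keep the word ray for the modified $H$. A ray ending over $x$ is unaffected, because its projection stays in $J^-(x)\cap\{t\geq0\}\subset L$.

\spa
(ii) \emph{Value functions.} Let $f$ be a smooth function on $S$. We construct a Lipschitz function $\psi_f$ on $[0,T']\times S$, equal to $f$ for $t=0$, which satisfies (a) and the two properties below.
\begin{enumerate}[(V1)]
\item The increment of $\psi_f$ along any ray is at least the action of the ray.
\item Call a ray \emph{optimal} if it starts on the graph of $df$ and gives equality in (V1). An optimal ray ends over each point of $\{t>0\}$. If it is unique, $\psi_f$ is differentiable at this point, and $d\psi_f$ is the final covector of the ray.
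\end{enumerate}
Since $H$ need not be strictly convex, we use $H_\nu=H+\nu|\xi|^2$ for $0<\nu\leq1$. By~\eqref{eq:H} and Gronwall's lemma, its flow is complete, and the orbits issued from the graph of $df$ are bounded uniformly in $\nu$. So $H_\nu$ is a Tonelli Hamiltonian. Set
\[
\psi_\nu(t_1,w_1)=\max_{w(t_1)=w_1}\Bigl(f(w(0))+\int_0^{t_1}\inf_\xi\bigl(H_\nu(t,w;\xi)+\langle\xi,\dot w\rangle\bigr)\,dt\Bigr).
\]
We use the classical properties of this Lax--Oleinik solution (\cite[Ch.~6]{CS04}, \cite{Be08}). It is continuous, and locally Lipschitz for $t>0$. Maximizers exist and are projections of orbits issued from the graph of $df$. Where $d\psi_\nu$ exists, it is the final covector $(H_\nu,\xi)$ of such an orbit. The $\psi_\nu$ are thus uniformly Lipschitz, and we let $\psi_f$ be their uniform limit along a sequence $\nu\to0$.

Since $H_\nu\geq H$, each $\psi_\nu$ satisfies (V1), and $d\psi_\nu\in\{\tau\geq H\}$ almost everywhere. The latter set has convex fibres. To get (a), add a small multiple of $t$ to $\psi_\nu$, translate slightly in $t$, mollify, and approximate by polynomials in $C^1$.

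Limits of maximizing orbits as $\nu\to0$ are optimal rays, so these exist. Suppose that only one ends over a given point, with final covector $\theta$. By compactness, for each $\eps>0$ one has $|d\psi_\nu-\theta|\leq\eps$ almost everywhere on some ball around this point, for all small $\nu$ of the sequence. Then $\psi_f-\langle\theta,\cdot\rangle$ is $\eps$-Lipschitz on this ball. This proves (V2).

\spa
(iii) \emph{The ray.} Take $f=-\mu|\cdot-y|^2$ near the projection of $L$. Let $\alpha$ be an optimal ray ending over $x$, and let $y_*$ be its starting point. By (a), $\psi_f$ is nondecreasing along causal curves in $L$. Hence
\begin{equation}\label{eq:start}
f(y_1)\leq\psi_f(x)=f(y_*)+I(\alpha)\leq f(y_*)+C\quad\text{for all }y_1\in J^-(x)\cap S,
\end{equation}
with $C$ independent of $\mu$. Taking $y_1=y$ and $\mu$ large, we get $y_*\in V$.

Let $b\geq0$ be a smooth function on $S$ which vanishes only at $y_*$ and equals $|\cdot-y_*|^2$ nearby. Set $\psi=\psi_{f-b}$. The initial arcs of $\alpha$ are optimal for $f$. By (V1), each of them maximizes $f(\text{starting point})+I$ among all rays from $S$ with the same endpoint in $M$. Such an arc is therefore optimal for $f-b$, and any optimal ray for $f-b$ with this endpoint starts over $y_*$, hence coincides with it. By (V2), $\psi$ is differentiable along $\Lambda\cap\{t>0\}$, with differential $\alpha$.

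\spa
(iv) \emph{The phase.} For $w\in S$ near $y_*$, consider the ray issued from $d(f-2b)(w)$. Let $\pi(t,w)$ be its projection, and let $\Phi(t,w)$ be $(f-2b)(w)$ plus its action up to time $t$. These maps are analytic, and $d\Phi$ is the pull-back of the Liouville form. By (V1),
\begin{equation}\label{eq:below}
\Phi(t,w)\leq\psi(\pi(t,w))-b(w),
\end{equation}
with equality for $w=y_*$.

Suppose that $\partial_w\pi(t,y_*)$ kills a vector $v\neq0$, for some $t\in(0,T]$. In charts, put $w=y_*+sv$ and $\Delta=\pi(t,w)-\pi(t,y_*)=O(s^2)$. Then
\begin{align*}
\Phi(t,w)&=\Phi(t,y_*)+\langle\alpha(t),\Delta\rangle+O(s^3),\\
\psi(\pi(t,w))&=\Phi(t,y_*)+\langle\alpha(t),\Delta\rangle+o(s^2).
\end{align*}
This contradicts~\eqref{eq:below}, because $b(w)\geq cs^2$. So $\pi$ is an analytic diffeomorphism near $[0,T]\times\{y_*\}$, and $\varphi=\Phi\circ\pi^{-1}$ satisfies (b) and (c).
\end{proof}

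The next lemma is the analytic WKB construction of~\cite[Thm.~9.3]{Sj82}. We include the argument, since we need it along the whole of $\Lambda$.

\begin{lemma}\label{le:WKB}
On a complex neighborhood of $\Lambda$ there are, for small $h>0$, uniformly bounded holomorphic functions $a_h$ such that $|a_h(x)|\geq c$ and
\[
e^{-\varphi/h}(P-h^{-m})(a_he^{\varphi/h})=O(e^{-c/h}).
\]
\end{lemma}

\begin{proof}
Since $p(d\varphi)=1$, we have $e^{-\varphi/h}(h^mP-1)e^{\varphi/h}=\sum_{j=1}^mh^jQ_j$, with $Q_j$ of order at most $j$. In the coordinates $(t,w)$ given by $\pi$, the principal part of $Q_1$ is a nonvanishing multiple of $\partial_t$. After multiplying on both sides by nonvanishing functions, we may assume $Q_1=\partial_t$. Set $a^{(0)}=1$ and
\[
a^{(k)}=-\int_0^t\sum_{2\leq j\leq\min(m,k+1)}Q_ja^{(k+1-j)}\,dt.
\]
Let $|t|_*$ be the gauge of a thin convex neighborhood of $[0,T]$ in $\C$. We work on the domain $\{\rho>0\}$, where $\rho=1-|t|_*-C|w-y_*|$. If $|v|\leq\rho^{-k}$, then $|\nabla v|\leq C(k+1)\rho^{-k-1}$. If $|v|\leq\rho^{-k-1}$ and $k\geq1$, then $|\int_0^tv\,dt|\leq C\rho^{-k}/k$. By induction, $|a^{(k)}|\leq C_1^kk!\,\rho^{-k}$ for some large $C_1$. Take $a_h=\sum_{k\leq c_1/h}h^ka^{(k)}$ with $c_1$ small.
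\end{proof}

\subsection{Supports}

\begin{theorem}\label{th:support}
Let $P$ be real scalar and assume that $M$ has a uniform time function. Let $x\in M$.
\begin{enumerate}[{\rm(i)}]
\item For all but countably many $z\in\C$, one has $\supp E^z_x=J^+(x)$ and $\supp G^z_x=J^-(x)$.
\item The union of the supports of the retarded fundamental solutions of the powers $P^k$, $k\geq1$, with pole $x$ is dense in $J^+(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue with $G$. The pole always belongs to the support. Let $y\in J^-(x)\setminus\{x\}$ and let $V$ be an open neighborhood of $y$. Add a constant to $t$ so that $t(y)=0$, and choose $L$ with $x\in L_1$. We claim that
\begin{equation}\label{eq:claim}
G^z_x\text{ does not vanish on }V\cap\{t>0\}\text{ for some }z.
\end{equation}
By Proposition~\ref{pro:estimate}, the pairings of $G^z_x$ with Gevrey test functions on $\{t>0\}$ are entire in $z$. So the claim implies that $G^z_x|_V=0$ only for a discrete set of $z$. Letting $V$ run over a countable basis, we get (i). By Holmgren's theorem, the Taylor coefficients of $\tG^z_x$ at $z=0$ agree on $\{t>0\}$ with the advanced fundamental solutions of the powers of $\tP$. So the claim also gives (ii).

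Suppose that~\eqref{eq:claim} is false. Take $\Lambda,\varphi,\psi,a_h$ from Lemmas~\ref{le:HJ} and~\ref{le:WKB}, and set $z=h^{-m}$. Let $\chi$ be a Gevrey function with compact support in $\{t>0\}$, supported close to $\Lambda$ and equal to $1$ near $(\Lambda\setminus V)\cup\{x\}$. Then
\begin{equation}\label{eq:pair}
a_h(x)e^{\psi(x)/h}=\bigl\langle G^z_x,\ \chi\,(P-z)(a_he^{\varphi/h})+[P,\chi](a_he^{\varphi/h})\bigr\rangle.
\end{equation}
The set $\supp G^z_x\cap\supp\chi$ lies in the compact set $K=(J^-(x)\cap\supp\chi)\setminus V$, on which $\varphi\leq\psi$. Since $K\cap\supp d\chi$ does not meet $\Lambda$, one has $\varphi\leq\psi-c$ there. We take the same $c$ in Lemma~\ref{le:WKB}.

Let $\eps<c/4$ and choose $j$ with $|\psi_j-\psi|\leq\eps$ on $L$. Multiply the test function in~\eqref{eq:pair} by $e^{-\psi_j/h}$. The result is a finite sum of products of a fixed Gevrey function, $\chi$ or one of its derivatives, by a holomorphic function. The latter is $O(h^{-m}e^{(2\eps-c)/h})$ on a fixed complex neighborhood of $K$ in the first case, and of $K\cap\supp d\chi$ in the second. The same bound then holds for the Gevrey norms near $K$. Proposition~\ref{pro:estimate}~(b), applied to $\psi_j$, now gives
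\[
|a_h(x)|\leq Ce^{(\psi_j(x)-\psi(x)+\eps)/h}\,h^{-m}e^{(2\eps-c)/h}\leq Ch^{-m}e^{(4\eps-c)/h}.
\]
This tends to $0$ with $h$, contradicting Lemma~\ref{le:WKB}.
\end{proof}

\begin{proposition}\label{pro:strict}
Assume moreover that $P$ is strictly hyperbolic, and let $y\in\partial J^-(x)\setminus\{x\}$. Every neighborhood of $y$ contains a point $y_0$ with $y_0\in\supp G_x$ and $x\in\supp E_{y_0}$.
\end{proposition}

\begin{proof}
Choose $y'\notin J^-(x)$ close to $y$. On a causal curve through $y$ and $x$, choose $y_1$ with $t(y_1)=t(y')$, and normalize this value to be $0$. Apply step (iii) of the proof of Lemma~\ref{le:HJ} with $f=-\mu|\cdot-y'|^2$. By~\eqref{eq:start}, the optimal ray starts over a point $y_*\in J^-(x)$ with
\[
0<\dist(y',J^-(x))^2\leq|y_*-y'|^2\leq|y_1-y'|^2+C/\mu.
\]
So $y_*$ is close to $y$, and $|df(y_*)|\to\infty$ as $\mu\to\infty$. Divide the covectors of the ray by $|df(y_*)|$. By~\eqref{eq:H} they stay in a compact subset of $\overline\Omega\setminus T^*_MM$, and $p\to0$ along them. Strict hyperbolicity gives $\partial_\tau p\neq0$ on this set. A subsequence therefore converges to a null bicharacteristic, which joins a point $y_0$ close to $y$ to the point $x$.

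Near their poles, $E_{y_0}$ and $G_x$ are the classical fundamental solutions. These are singular along an initial arc of each null bicharacteristic leaving the pole, towards the future and the past respectively~\cite[\S5.1]{Du96}. The analytic wave front set of a hyperfunction solution is invariant under the bicharacteristic flow~\cite{SKK73}. The result follows.
\end{proof}

\section{The converse theorems}

\subsection{Propagation}

\begin{theorem}\label{th:propag}
Let $P$ be a square system satisfying~\eqref{eq:hyp}, let $t$ be a uniform time function, and let $A$ be a closed set on which $t$ is bounded below. Then $\rsect_A(M;\Sol(P,\shb))\simeq0$ if and only if $A=J^+(A)$.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition~\ref{pro:direct}. Conversely, the vanishing and the uniqueness of retarded solutions imply $\supp E_y\subset A$ for all $y\in A$. After transposing and reversing time, we have to show: if $A$ is closed and $\supp G_x\subset A$ for all $x\in A$, then $A=J^-(A)$. For this we may take $t$ analytic.

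\spa
(i) Let $x\in A$ and let $\varphi$ be a smooth function with $\varphi(x)=0$ and $\varphi\leq0$ on $A$ near $x$. We claim that $d\varphi(x)\in\overline{\Omega_x}$. Otherwise there are $s>0$ and $e\in\C^r\setminus\{0\}$ such that $\sigma(P)(x;\theta)e=0$, where $\theta=d\varphi(x)+s\,dt$.

Assume $t(x)=0$, and choose analytic coordinates $w$ centered at $x$, one of which is $t$. The operators $P_\eps=\eps^mP(\eps w,\eps^{-1}\partial_w)$ depend analytically on $\eps$, and $P_0=\sigma(P)(x;\partial_w)$. Regard them as a single hyperbolic system in the variables $(w,\eps)$. By Lemma~\ref{le:D}, applied to the hypersurface $\{t=-1\}$, this system has a uniform time function on a neighborhood of the origin. For $\eps>0$, let $G_\eps$ be the fundamental solution of $\tP_\eps$ obtained from $G_x$ by dilation. By Holmgren's theorem, $G_\eps\otimes\delta_\eps$ is, near the origin, the advanced fundamental solution with pole $(0,\eps)$. By Proposition~\ref{pro:estimate}~(a), the $G_\eps$ form a bounded family of ultradistributions on a fixed ball as $\eps\to0$.

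In this ball, $\supp G_\eps\subset\{|w|\leq-Ct,\ \langle\theta,w\rangle\leq st+C\eps\}$. Let $u=\chi(\langle\theta,w\rangle)e$, where $\chi$ is a Gevrey function with small support and $\chi(0)=1$. Then $P_0u=0$, and $\supp u\cap\supp G_\eps$ stays in a compact subset of the ball. Hence
\[
e=u(0)=\langle G_\eps,(P_\eps-P_0)u\rangle\longrightarrow0,
\]
a contradiction.

\spa
(ii) We conclude by the invariance argument of Bony and Brezis. Let $w(s)$ be a causal curve run backwards from a point of $A$, parametrized by $-t$. In a chart, let $\rho(s)=\dist(w(s),A)$, and let $x\in A$ realize this distance. By (i), applied to $\rho(s)^2-|\cdot-w(s)|^2$, the covector $w(s)-x$ belongs to $\overline{\Omega_x}$. By (H2), $\dot w(s)$ is at distance $O(\rho(s))$ from $-\Omega_x^\circ$. Therefore $(\rho^2)'\leq2\langle w-x,\dot w\rangle\leq C\rho^2$ almost everywhere, and $\rho=0$ by Gronwall's lemma.
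\end{proof}

\subsection{The Cauchy problem}

We no longer assume that $M$ has a uniform time function.

\begin{theorem}\label{th:main}
Let $P$ be a square system satisfying~\eqref{eq:hyp}, and let $\shf$ be either $\shb$ or $\sha$. The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $N$ is a Cauchy hypersurface.
\item There is a G-causal manifold $(M,\gamma,t)$ with $t^{-1}(0)=N$ and $\gamma^\circ\subset\Omega\cup T^*_MM$.
\item The isomorphism~\eqref{eq:intro2} holds for all $F\in\mathrm D^{\mathrm b}(\C_M)$ with $\SSi(F)\cap\pm\Omega=\varnothing$.
\item It holds for $F=\rhom_{\shd_X}(\shm,\shf)$, for all coherent $\shd_X$-modules $\shm$ with $\chv(\shm)\subset\{p=0\}$.
\end{enumerate}
If $P$ is real scalar, they are also equivalent to:
\begin{enumerate}
\item[{\rm(e)}] $P-z$ is well-posed in $\shf$ for uncountably many $z\in\C$.
\end{enumerate}
If moreover $P$ is strictly hyperbolic, they are also equivalent to:
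\begin{enumerate}
\item[{\rm(f)}] $P$ is well-posed in $\shf$.
\end{enumerate}
\end{theorem}

We first show that well-posedness forbids influence from infinity. Since $\shb(M)$ has no useful topology, this requires some care. For a compactly supported hyperfunction $u$ and a bounded set $\omega\subset\C^d$, set
\[
\|u\|_\omega=\sup\{|\langle u,f\rangle|;\ f\in\sho(\C^d),\ |f|\leq1\text{ on }\omega\}.
\]
We write $\zeta^2=\sum\zeta_k^2$.

\begin{lemma}\label{le:heat}
Assume that $\|u\|_\omega<\infty$, that $u$ is an ultradistribution near $x_0\in M$, and that $\inf_{\zeta\in\omega}\re(\zeta-x_0)^2>0$. Then $x_0\notin\supp u$.
\end{lemma}

\begin{proof}
Regard $u$ as a hyperfunction on $\R^d$. Its convolution with the heat kernel tends to $0$ uniformly near $x_0$ as time tends to $0$. Write $u=u'+u''$, where $u'$ is a compactly supported ultradistribution and $x_0\notin\supp u''$. The convolution of $u''$ also tends to $0$ uniformly near $x_0$, while that of $u'$ tends to $u'$ as an ultradistribution. So $u'=0$ near $x_0$.
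\end{proof}

By Lemma~\ref{le:D}, each component of $D$ has a uniform time function $t_0$ with the same sign as $q$. Below, $E$ and $G$ denote the fundamental solutions on these components.

\begin{proposition}\label{pro:finite}
Let $P$ be scalar and let $x,x_j,y_j$ be as in~\eqref{eq:escape}.
\begin{enumerate}[{\rm(i)}]
\item If $P$ is well-posed in $\sha$, then $y_j\notin\supp G_{x_j}$ for large $j$.
\item If $P$ is well-posed in $\shb$, then $x_j\notin\supp E_{y_j}$ for large $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $F=\Sol(P,\sha)$. Approximating $2t_0+1$, we get an analytic uniform time function $t$ on $D$ which is positive on $D\cap\{q\geq0\}$. Set $N'=t^{-1}(0)$. By Proposition~\ref{pro:direct}, $\rsect(D;F)$ restricts isomorphically to both $N$ and $N'$. Hence $\rsect(M;F)\simeq\rsect(N';F)$. By~\eqref{eq:extend}, for each $f\in\sho(\C^d)$ there is a unique $u_f\in\sha(M)$ which solves $Pu_f=f|_M$ and vanishes to order $m$ on $N'$.

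The map $f\mapsto u_f$ has closed graph, from a Fr\'echet space to the webbed space $\sha(M)$. It is thus continuous by De Wilde's theorem~\cite[Thm.~24.31]{MV97}. So there is a ball $\omega\subset\C^d$ with $|u_f(x_j)|\leq C\sup_\omega|f|$ for all $j$ and $f$. By Proposition~\ref{pro:estimate}~(a), this says $\|\tG_{x_j}\|_\omega\leq C$. Since $|y_j|\to\infty$, Lemma~\ref{le:heat} applies at $y_j$ for large $j$.

\spa
(ii) Let $F=\Sol(P,\shb)$ and $Z=\{q\geq0\}$. By~\eqref{eq:SS}, $\rsect_ZF$ vanishes on $N$, so $\rsect_ZF\simeq F_{\{q>0\}}$. This is a direct summand of $F_{M\setminus N}$, and $\rsect(M;F_{M\setminus N})\simeq0$ by hypothesis. Hence $P$ is bijective on $\Gamma_Z(M;\shb)$.

For $K$ compact, let $\shb[K]$ be the Fr\'echet space of hyperfunctions supported in $K$. Set
\[
K_k=Z\cap\{k\leq|\cdot-x|\leq k+1\}\quad(k\geq0),\qquad S_k=K_{k-1}\cap K_k\quad(k\geq1).
\]
By flabbiness, each element of $\Gamma_Z(M;\shb)$ is a sum $\sum f_k$ with $f_k\in\shb[K_k]$. Such a sum is zero if and only if $f_k=v_{k+1}-v_k$ with $v_k\in\shb[S_k]$ and $v_0=0$, as one sees from the partial sums. Consider the continuous map of Fr\'echet spaces
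\[
\Psi\colon\prod_{k\geq0}\shb[K_k]\times\prod_{k\geq1}\shb[S_k]\to\prod_{k\geq0}\shb[K_k],\qquad
(u,v)\mapsto(Pu_k-v_{k+1}+v_k)_k.
\]
Since $P$ is surjective, $\Psi$ is surjective, hence open. Since $P$ is injective, $\sum u_k=0$ on $\ker\Psi$, so $u_0\in\shb[S_1]$ there. The resulting map $\ker\Psi\to\shb[S_1]$ is continuous by the closed graph theorem.

Let $\omega_0$ be a bounded complex neighborhood of $K_0$. Let $\omega$ be a bounded complex neighborhood of the real unit sphere about $x$, on which $\re(\zeta-x)^2\geq1/2$. There is a continuous seminorm $\mathfrak n$ on the source of $\Psi$ such that
\[
\|u_0\|_{\omega_0}\leq\mathfrak n(u,v)\ \text{ everywhere},\qquad
\|u_0\|_\omega\leq\mathfrak n(u,v)\ \text{ on }\ker\Psi.
\]
The neighborhood $\Psi(\{\mathfrak n<1\})$ of $0$ contains a subspace $\{f;\ f_k=0\text{ for }k\leq k_0\}$. For large $j$, the hyperfunction $\delta_{y_j}$ defines an element of this subspace. This element has preimages $(u^l,v^l)$ with $\mathfrak n(u^l,v^l)<1/l$, for all $l\geq1$. Thus $\|u^1_0-u^l_0\|_\omega\leq2$ and $\|u^l_0\|_{\omega_0}\to0$. Testing on an entire function and letting $l\to\infty$, we get $\|u_0^1\|_\omega\leq2$.

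On the open unit ball about $x$, one has $u^1_0=P^{-1}\delta_{y_j}$. By uniqueness in $D$, this is the ultradistribution $E_{y_j}$ near $x_j$. For large $j$, Lemma~\ref{le:heat} gives $x_j\notin\supp E_{y_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a)$\Rightarrow$(b) follows from~\cite[Thm.~1]{BeS20} and Proposition~\ref{pro:direct}. The implication (b)$\Rightarrow$(c) is~\cite[Thm.~2.13]{JS16}, and (c)$\Rightarrow$(d) follows from~\eqref{eq:SS}. Clearly (d) implies (e) and (f).

\spa
(e)$\Rightarrow$(a). Suppose $D\neq M$ and take $x_j,y_j$ as in Lemma~\ref{le:D}. (If $q$ is replaced with $-q$, we replace $P$ and $z$ with $(-1)^mP$ and $(-1)^mz$.) By Theorem~\ref{th:support}, for $z$ outside a countable set, one has $x_j\in\supp E^z_{y_j}$ and $y_j\in\supp G^z_{x_j}$ for all $j$. For these $z$, Proposition~\ref{pro:finite} shows that $P-z$ is well-posed neither in $\sha$ nor in $\shb$.

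\spa
(d)$\Rightarrow$(a). The tangential projections of the coordinate vector fields of $\R^d$ span $TM$, and $p$ is a polynomial in their symbols with analytic coefficients. So $p$ is the principal symbol of a real scalar operator. By (d), this operator satisfies (e).

\spa
(f)$\Rightarrow$(a). Take $x_j,y_j$ as before and set $Z=\{q\geq0\}$. Each $J^-(x_j)\cap Z$ is compact. We claim that the union of the sets $\partial J^-(x_j)\cap\{q>0\}$ is unbounded. Otherwise it is contained, together with the $x_j$, in a compact set $K\subset Z$. Let $K'$ be a compact neighborhood of $K$ in $Z$. For large $j$, the component of $y_j$ in $Z\setminus K$ meets the boundary of $K'$ in $Z$, because $y_j$ is joined to $x_j$ in $Z$. Only finitely many components meet this compact boundary. So one of them, say $O$, contains infinitely many $y_j$. Then $O\cap\{q>0\}$ is connected and unbounded, and it meets some $J^-(x_j)$ without meeting its boundary. This contradicts the compactness of $J^-(x_j)\cap Z$.

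By the claim and Proposition~\ref{pro:strict}, after passing to a subsequence we may choose the $y_j$ in~\eqref{eq:escape} so that $y_j\in\supp G_{x_j}$ and $x_j\in\supp E_{y_j}$. By Proposition~\ref{pro:finite}, $P$ is not well-posed.
\end{proof}

In the Lorentzian case we obtain a converse to~\cite[Thm.~3.20]{JS16}.

\begin{corollary}
Let $M$ be a real analytic Lorentzian spacetime, let $N$ be a nonempty level set of a smooth function with timelike gradient, and let $P$ be any wave-type operator with analytic coefficients. Then $P$ is well-posed in $\shb$ (or in $\sha$) if and only if $N$ is a Cauchy hypersurface. In particular, well-posedness forces $M$ to be globally hyperbolic.
\end{corollary}

\subsection{Examples}

\begin{example}\label{exa:product}
Condition (f) does not imply (a) when the characteristics are multiple. On $\R^2$, with coordinates $(t,x)$ and $q=t$, let $P=P_1P_2$, where
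\[
P_1=\partial_t+(1+x^2)\sin^2x\;\partial_x,\qquad P_2=\partial_t+(1+x^2)\cos^2x\;\partial_x.
\]
Both vector fields are complete, since $x$ is trapped between consecutive zeros of the coefficient. So each $P_k$ satisfies (a) for its own cone, and is well-posed in $\sha$ and in $\shb$. The same then holds for $P$, by the distinguished triangle
\[
\Sol(P_2,\shf)\to\Sol(P,\shf)\to\Sol(P_1,\shf)\xrightarrow{+1}.
\]
However, the cone $\Omega^\circ$ of $P$ contains the average $\partial_t+\frac12(1+x^2)\partial_x$ of the two fields. Hence $x=\tan(t/2)$, $\pi<t<3\pi$, is an inextendible causal curve which misses $N$. By Theorem~\ref{th:main}, $P-z$ fails to be well-posed for all but countably many $z$, although $P$ is well-posed.
\end{example}

\begin{example}
It is not enough to assume that $N$ is hyperbolic, without a global function $q$. On $(\R/2\pi\Z)\times\R$, with coordinates $(\theta,x)$, let $P=\partial_\theta-x\partial_x$ and $N=\{x^2=1\}$. This operator is strictly hyperbolic, and the circle $S=\{x=0\}$ is a causal curve which misses $N$.

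Let $F=\Sol(P-z,\shb)$. The flow of $P$ identifies $M\setminus S$ with $N\times\R$, so $\rsect(M\setminus S;F)\simeq\rsect(N;F)$. The hyperfunctions supported in $S$ are the series $\sum_{k\geq0,\,l\in\Z}c_{kl}\,\delta^{(k)}(x)e^{il\theta}$ with $k!\,|c_{kl}|\leq C_\eps\eps^ke^{\eps|l|}$ for all $\eps>0$. The operator $P-z$ multiplies $c_{kl}$ by $k+1+il-z$. If none of these numbers vanishes, they are bounded away from $0$, and $\rsect_S(M;F)\simeq0$. Thus~\eqref{eq:intro2} holds for all $z$ outside a discrete set, and in particular for $z=0$.
\end{example}

\end{document}
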